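\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\id{\mathrm{id}}
\newcommand\dist{\mathrm{dist}}
\renewcommand\Re{\operatorname{Re}}

\title[Embedded curves through discrete sets]{A short construction of embedded curves through discrete subsets of pseudoconvex Runge domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\noindent{\bf Abstract.} We give a short proof of Alarc\'on's theorem on properly embedded complex curves of arbitrary topology through a discrete subset of a pseudoconvex Runge domain in $\C^2$, including its approximation, interpolation and avoidance statements. At each stage the boundary of the curve is pushed out by finitely many explicit shears, taken in suitable global coordinates. No boundary point is exposed or sent to infinity, and no Fatou--Bieberbach domain is used.

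\smallskip
\noindent{\bf Keywords.} Complex curve, proper holomorphic embedding, shear, polynomial convexity.

\smallskip
\noindent{\bf Mathematics Subject Classification (2020).} 32H02, 32E20, 32E30, 32M17.
\end{quote}

\section{Introduction}

Given a domain $\Omega\subset\C^2$ and a closed discrete subset of it, one may ask for a properly embedded complex curve in $\Omega$ that passes through the subset and has a prescribed topology. When $\Omega$ is pseudoconvex and Runge, Forstneri\v c, Globevnik, and Stens\o nes \cite{FGS} found such a disc. Arbitrary topologies were obtained by Ritter \cite{R} in $\C^2$, by Alarc\'on and Globevnik \cite{AG} in the ball, and by Alarc\'on \cite{A} in every pseudoconvex Runge domain. Our purpose is to give a simpler proof of the main theorem of \cite{A}. Its full statement is Theorem \ref{th:main} below, and it contains the following.

\begin{theorem}[Alarc\'on]\label{th:intro}
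Let $E$ be a closed discrete subset of an open Riemann surface $M$, and let $f$ be a proper injection of $E$ into a pseudoconvex Runge domain $\Omega\subset\C^2$. Then $f$ is the restriction of a proper holomorphic embedding $D\hookrightarrow\Omega$, where $D\supset E$ is a Runge domain in $M$ and a deformation retract of $M$.
\end{theorem}

Transporting the complex structure of $D$ to $M$ gives the next statement.

\begin{corollary}\label{co:intro}
Through every closed discrete subset of a pseudoconvex Runge domain $\Omega\subset\C^2$ there passes a properly embedded complex curve in $\Omega$ diffeomorphic to any given open connected orientable surface.
\end{corollary}

The difficulty is to push the boundary of a compact embedded curve far away without creating double points, while nearly fixing a polynomially convex set. In \cite{A} this is done by the method of Wold \cite{W} and Forstneri\v c and Wold \cite{FW}. One exposes a point on each boundary component, sends these points to infinity by a rational shear, and builds a Fatou--Bieberbach domain whose boundary contains the resulting unbounded curves. Interpolation is then restored by a lemma of Globevnik \cite{G}. The simplest treatment known to us is that of Alarc\'on and Forstneri\v c \cite{AF}, whose Lemma 1.1 reduces results of this kind to a formal induction and yields an extension of Corollary \ref{co:intro}. The proof of that lemma still uses exposing, the rational shear, and Wold's lemma on pushing unbounded curves, followed by a step that brings the points at infinity back.

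That machinery preserves the conformal type of a bordered surface, which is more than the theorem asks. Here we only need to push out \emph{some} loop homotopic to each boundary component, and we may choose the loop \emph{after} the automorphism. With this freedom, the shear
\[
 (z_1,z_2)\longmapsto (z_1,\,z_2+e^{Nz_1}),\qquad N\gg 1,
\]
is enough. It hardly moves the points with $\Re z_1<0$ and throws those with $\Re z_1>0$ far away. Near each of the finitely many places where the loop crosses $\{\Re z_1=0\}$, the periodicity of the exponential provides a tiny detour whose image avoids a given polynomially convex obstacle (Lemma \ref{lem:shear}). A polynomially convex set is cut out by half-spaces in various global coordinates on $\C^2$, and finitely many of them separate it from the loop. We remove these half-spaces one at a time, with one shear each (Lemma \ref{lem:push}). A polynomial factor in the shears takes care of interpolation.

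Apart from textbook facts, we quote three classical results: Mergelyan's theorem, Stolzenberg's theorem on hulls of curves, and the possibility of moving one point by an automorphism that nearly fixes a polynomially convex set. All three are also used in \cite{AF}, in addition to the tools listed above.

Several ideas are borrowed. The scheme of attaching arcs, pushing, and cutting comes from Alarc\'on and L\'opez \cite{AL} and from \cite{AG,A}. Boundary curves were driven to infinity by sequences of shears in Globevnik and Stens\o nes \cite{GS}. Escaping from a polynomially convex set along a path in a complex line is the idea of Buzzard and Forstneri\v c \cite[Lemma 2.2]{BF}, which also underlies \cite{W}; this is the closest precedent of Lemma \ref{lem:shear}. Long auxiliary arcs appear in \cite{FW}, Stolzenberg's theorem serves a similar purpose in \cite{AF}, and enlarging a set one half-space at a time is a familiar device in Oka theory \cite{F}. What we believe to be new is the rerouting of the loop in Lemma \ref{lem:shear} and its iteration in Lemma \ref{lem:push}.

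\subsubsection*{Outline of the paper}
Section \ref{sec:prelim} fixes the terminology and states the quoted results. Section \ref{sec:statement} contains the full theorem and the deduction of Theorem \ref{th:intro}. The proof occupies Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

We write $\mathring A$ and $bA$ for the interior and the frontier of a set $A$, and $K\Subset R$ when $K$ is a compact subset of $\mathring R$. A holomorphic map or embedding of a compact set is understood to be one of some neighborhood of it.

Let $M$ be a connected open Riemann surface. A \emph{Runge compact domain} in $M$ is a connected, smoothly bounded, compact domain that is $\mathcal O(M)$-convex; equivalently, its complement has no relatively compact component. A Riemann surface is \emph{hyperbolic} if it carries a nonconstant negative subharmonic function. Since a retract in the literal sense is closed, the phrase ``the domain $D$ is a deformation retract of $M$'' needs an interpretation. We take the strong one: the identity of $M$ is isotopic, through smooth embeddings $M\to M$, to a diffeomorphism of $M$ onto $D$. In particular, the inclusion $D\hookrightarrow M$ is a homotopy equivalence.

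\subsection{Shrinkings and spines}\label{ss:top}
Let $K\Subset R$ be Runge compact domains. A smoothly bounded compact domain $R'\Subset R$ is a \emph{shrinking} of $R$ if $R\setminus\mathring R'$ is a collar of $bR$, that is, a disjoint union of annuli, each bounded by a component of $bR$ and a component of $bR'$. Then $R'$ is a Runge compact domain, and its shrinkings are shrinkings of $R$.

We call $S=K\cup\Gamma$ \emph{admissible} if $\Gamma$ is a finite union of disjoint smooth arcs, each meeting $K$ exactly in one or both of its endpoints, transversely to $bK$. It is a \emph{spine} of $R$ if $R$ is a regular neighborhood of $S$. In that case $\mathring R\setminus S$ is a disjoint union of open annuli, one for each component of $bR$, and each of them borders on an arc of $bK$. Moreover, every neighborhood of $S$ contains a shrinking of $R$ with spine $S$. Adding or deleting an arc in $\mathring R$ with a free end turns a spine into a spine.

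Spines exist. Indeed, every component of $R\setminus\mathring K$ meets both $bK$ and $bR$, so $R$ is obtained from $K$ by attaching bands and a collar, and we take for $\Gamma$ the cores of the bands. The arcs can be chosen to miss a given smoothly bounded closed disc $\Delta\subset\mathring R\setminus K$. By adding arcs with a free end, we can make $S$ contain any given finite subset of $\mathring R\setminus\Delta$.

\subsection{Polynomial convexity}
Let $\Omega\subset\C^2$ be a pseudoconvex Runge domain. We fix a smooth plurisubharmonic exhaustion function $\rho$ of $\Omega$. The compact sets
\[
 Q_c=\{z\in\Omega\colon\rho(z)\le c\}
\]
are polynomially convex \cite[pp.\ 25--26]{Stout}.

Let $C\subset\C^2$ be a polynomially convex compact set. By the maximum principle, a holomorphic map of a compact domain in a Riemann surface that sends the boundary into $C$ sends the whole domain into $C$. Hence \emph{the complement of $C$ in any affine complex line is connected}, and so $\C^2\setminus C$ is connected. If $C\subset\Omega$, the Mayer--Vietoris sequence of $\C^2=\Omega\cup(\C^2\setminus C)$ shows that \emph{$\Omega\setminus C$ is connected}.

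\subsection{Three classical theorems}

\begin{theorem}[Mergelyan; see {\cite[Theorem 16]{FFW}}]\label{th:M}
Let $S=K\cup\Gamma\subset M$ be admissible. Every $\mathcal C^1$ map $f\colon S\to\C^2$ that is holomorphic in $\mathring K$ is a $\mathcal C^1(S)$-limit of maps holomorphic near $S$.
\end{theorem}

After adding a small holomorphic correction, the approximants agree with $f$ on a given finite subset of $S$. If $f$ is an embedding of $S$, then close approximants embed a neighborhood of $S$.

\begin{theorem}[Stolzenberg {\cite[Theorem A]{Sto}}]\label{th:S}
Let $Y\subset\C^2$ be the union of a polynomially convex compact set and finitely many compact smooth curves, and let $\widehat Y$ be its polynomial hull. Then $\widehat Y\setminus Y$ is a (possibly empty) one-dimensional analytic subset of $\C^2\setminus Y$.
\end{theorem}

\begin{theorem}[Forstneri\v c--Rosay \cite{FR}; see {\cite[Proposition 4.15.3]{F}}]\label{th:FR}
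Let $X\subset\C^2$ be compact and polynomially convex, and let $a,a'\in\C^2\setminus X$. There are holomorphic automorphisms of $\C^2$ that send $a$ to $a'$ and are arbitrarily close to the identity on $X$.
\end{theorem}

\section{Statement of the main result and proof of Theorem \ref{th:intro}}\label{sec:statement}

The following is \cite[Theorem 3.1]{A}, except that $L$ need not be connected.

\begin{theorem}\label{th:main}
Let $K$ be a Runge compact domain and $E$ a closed discrete set in an open Riemann surface $M$. Let $\Omega\subset\C^2$ be a pseudoconvex Runge domain, and let $f\colon K\cup E\to\Omega$ be proper, injective, and a holomorphic embedding on $K$. Suppose that $L\subset\Omega$ is a polynomially convex compact set disjoint from $f(bK)\cup f(E\setminus K)$. Then for every $\epsilon>0$ there exist a hyperbolic Runge domain $D\subset M$ and a proper holomorphic embedding $\tilde f\colon D\hookrightarrow\Omega$ such that
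\begin{itemize}
\item[\rm (a)] $D$ contains $K\cup E$ and is a deformation retract of $M$, hence diffeomorphic to $M$;
\item[\rm (b)] $|\tilde f-f|<\epsilon$ on $K$;
\item[\rm (c)] $\tilde f=f$ on $E$;
\item[\rm (d)] $\tilde f(D\setminus\mathring K)\cap L=\varnothing$.
\end{itemize}
\end{theorem}

The hypotheses on $f$ are stable under $\mathcal C^1$-small changes of $f|_K$ that keep its values on $E\cap K$. So, by Theorem \ref{th:M}, it would be enough to assume that $f|_K$ is a $\mathcal C^1$ embedding holomorphic in $\mathring K$.

\begin{proof}[Proof of Theorem \ref{th:intro} from Theorem \ref{th:main}]
Take a small closed coordinate disc $K\subset M\setminus E$ and extend $f$ by mapping $K$ onto an affine disc in $\Omega\setminus f(E)$. Apply Theorem \ref{th:main} with $L$ a point of $\Omega\setminus f(K\cup E)$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

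The theorem follows by iterating one lemma.

\begin{lemma}\label{lem:step}
Assume the hypotheses of Theorem \ref{th:main}. Let $R$ be a Runge compact domain with $K\Subset R$ and $bR\cap E=\varnothing$, let $\Delta\subset\mathring R\setminus(K\cup E)$ be a smoothly bounded closed disc, and let $L'\subset\Omega$ be compact. Then there are a shrinking $K'$ of $R$, with $K\cup(E\cap R)\Subset K'$ and $K'\cap\Delta=\varnothing$, and a holomorphic embedding $f'\colon K'\to\Omega$ such that
\begin{itemize}
\item[\rm (i)] $|f'-f|<\epsilon$ on $K$;
\item[\rm (ii)] $f'=f$ on $E\cap R$;
\item[\rm (iii)] $f'(K'\setminus\mathring K)\cap L=\varnothing$;
\item[\rm (iv)] $f'(bK')\cap L'=\varnothing$;
\item[\rm (v)] $f'(K')\cap f(E\setminus R)=\varnothing$.
\end{itemize}
\end{lemma}

We first derive the theorem from it. Exhaust $\Omega$ by polynomially convex compact sets $L=L_0\Subset L_1\Subset\cdots$, using sublevel sets of $\rho$ for $j\ge1$. Since $f$ is proper, we can exhaust $M$ by Runge compact domains $R_j$ with $K\Subset R_1\Subset R_2\Subset\cdots$ and
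\begin{equation}\label{eq:Rj}
 bR_j\cap E=\varnothing,\qquad f(E\setminus R_j)\cap L_j=\varnothing .
\end{equation}
Fix a smoothly bounded closed disc $\Delta\subset\mathring R_1\setminus(K\cup E)$, and put $M_0=K$, $f_0=f$, $\epsilon_0=\epsilon/2$.

For $j=1,2,\ldots$, apply Lemma \ref{lem:step} with $M_{j-1},f_{j-1},L_{j-1},\epsilon_{j-1},R_j,L_j$ in place of $K,f,L,\epsilon,R,L'$. Call the result $f_j\colon M_j\to\Omega$, and extend it by $f$ to $M_j\cup E$. We have $E\cap M_j=E\cap R_j$. So (ii), (iv), (v) and \eqref{eq:Rj} show that $M_j,f_j,L_j$ again satisfy the hypotheses of the theorem. Before going on, use (iii) and the Cauchy estimates to choose $0<\epsilon_j<\epsilon_{j-1}/2$ such that every holomorphic map $g$ with $|g-f_j|<2\epsilon_j$ on $M_j$ satisfies
\begin{equation}\label{eq:stable}
 g|_{M_{j-1}}\text{ is an embedding},\quad g(M_j)\subset\Omega,\quad
 g(M_j\setminus\mathring M_{j-1})\cap L_{j-1}=\varnothing .
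\end{equation}

The set $D=\bigcup_jM_j$ contains $K\cup E$, and it is a Runge domain because each $M_j$ is $\mathcal O(M)$-convex. The maps $f_j$ converge to a holomorphic map $\tilde f$ on $D$ with $|\tilde f-f_j|<2\epsilon_j$ on $M_j$. This map satisfies (b), (c), and \eqref{eq:stable} for every $j\geq 1$. Hence $\tilde f$ is an injective immersion into $\Omega$, and $\tilde f(D\setminus\mathring M_j)\cap L_j=\varnothing$ for all $j\ge0$. This gives properness and, for $j=0$, condition (d).

To prove (a), note that the collar $R_j\setminus\mathring M_j$ misses $M_{j-1}\cup E$. Sliding along a slightly wider collar gives a diffeotopy $g_{j,t}$ of $M$, $0\le t\le1$, supported in $\mathring R_{j+1}\setminus(M_{j-1}\cup E)$, with $g_{j,0}=\id$ and $g_{j,1}(R_j)=M_j$. Put $h_0=\id$ and $h_{j-1+t}=g_{j,t}\circ h_{j-1}$. As $h_{j-1}$ is supported in $\mathring R_j$, it maps $R_j$ onto itself. Thus $h_j(R_j)=M_j$, and therefore $h_s=h_j$ on $R_j$ for all $s\ge j$. So the isotopy $h_s$ extends to $s=\infty$, where it is a diffeomorphism of $M$ onto $D$.

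Finally, $D\subset M\setminus\Delta$. Perron's method, with nonconstant boundary values on $b\Delta$, gives a bounded nonconstant harmonic function on the connected surface $M\setminus\Delta$. It is nonconstant on $D$ by the identity principle, so $D$ is hyperbolic. It remains to prove Lemma \ref{lem:step}.

\subsection{Proof of Lemma \ref{lem:step}}
There are four steps.

\medskip
\noindent\emph{Step 1. Attaching arcs.}
Choose a spine $S=K\cup\Gamma$ of $R$ that contains $E\cap R$ and misses $\Delta$. Let $A_1,\ldots,A_m$ be the annuli that make up $\mathring R\setminus S$. Enlarge $S$ to a spine $S^+$, still missing $\Delta$, by adding for each $i$ an arc that runs from $bK$ into $A_i$ and has a free end $a_i\in A_i$.

Extend $f|_{K\cup(E\cap R)}$ to a smooth embedding $f\colon S\to\Omega$ with $f(\Gamma)\cap L=\varnothing$. To do this, follow the holomorphic extension of $f|_K$ near $bK$, where it avoids $L$, and continue in the connected open set $\Omega\setminus L$, which contains the prescribed points $f(E\setminus K)$. In real dimension four, generic arcs are embedded and miss each other and the surface $f(K)$. Now fix $c$ such that
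\[
 L\cup L'\cup f(S)\subset\{\rho<c\}.
\]
In the same way, extend $f$ to an embedding of $S^+$ that maps the additional arcs into $\Omega\setminus L$ and their free ends $a_i$ outside $Q_c$.

Theorem \ref{th:M} gives a holomorphic embedding $\phi$ of a neighborhood of $S^+$ such that $\phi(a_i)\notin Q_c$ for all $i$, $\phi(S^+\setminus\mathring K)\cap L=\varnothing$, and
\begin{equation}\label{eq:phi1}
 |\phi-f|<\epsilon\text{ on }K,\qquad \phi=f\text{ on }E\cap R,\qquad \phi(S)\subset\{\rho<c\}.
\end{equation}
Replace $R$ by a shrinking with spine $S^+$, so thin that $R\cap\Delta=\varnothing$, that $\phi$ embeds $R$, and that
\begin{equation}\label{eq:phi2}
 \phi(R\setminus\mathring K)\cap L=\varnothing .
\end{equation}
This does not change $E\cap R$. The annuli of $\mathring R\setminus S$, which we still call $A_i$, become narrower but still contain the points $a_i$.

\medskip
\noindent\emph{Step 2. Finding loops outside the hull.}
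Let $Y=L\cup\phi(bK\cup\Gamma)$ and $X=\widehat Y$. Then
\[
 L\cup\phi(S)\subset X\subset Q_c ,
\]
by the maximum principle and the polynomial convexity of $Q_c$. By \eqref{eq:phi2} and the injectivity of $\phi$, we have $\phi(A_i)\subset\C^2\setminus Y$. So Theorem \ref{th:S} shows that $A_i\cap\phi^{-1}(X)$ is an analytic subset of the connected surface $A_i$. It omits $a_i$, and hence it is closed and discrete in $A_i$. We can therefore choose a noncontractible loop $\gamma_i$ in $A_i$ with $\phi(\gamma_i)\cap X=\varnothing$.

\medskip
\noindent\emph{Step 3. Pushing the loops out.}
The next lemma is the heart of the argument and is proved in Subsection \ref{ss:completion}. Loops need not be simple, and homotopies of loops are free.

\begin{lemma}\label{lem:push}
Let $X\subset\C^2$ be compact and polynomially convex, $F\subset X$ a finite set, $B\subset\C^2$ a closed ball, and $\delta>0$. Let $\phi\colon A\to\C^2$ be a holomorphic map of a possibly disconnected Riemann surface, and let $\gamma$ be a finite family of loops in $A$ with $\phi(\gamma)\cap X=\varnothing$. Then there are a holomorphic automorphism $\Theta$ of $\C^2$ and a family $\gamma'$ homotopic to $\gamma$ in $A$ such that
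\[
 \Theta|_F=\id,\qquad |\Theta^{\pm1}-\id|<\delta\text{ on }X,\qquad \Theta(\phi(\gamma'))\cap B=\varnothing .
\]
\end{lemma}

Apply it to $A=\bigcup_iA_i$, the loops $\gamma_i$, the set $F=\phi(E\cap R)$, and a ball $B\supset Q_{c+1}$. Put $\psi=\Theta\circ\phi$, a holomorphic embedding of $R$. If $\delta$ is small, then \eqref{eq:phi1} holds for $\psi$, because $\phi(S)\subset X$. So does \eqref{eq:phi2}, because $\Theta^{-1}(L)$ lies within distance $\delta$ of $L$. In addition, each $A_i$ contains a noncontractible loop $\gamma_i'$ with $\psi(\gamma_i')\cap Q_{c+1}=\varnothing$.

\medskip
\noindent\emph{Step 4. Cutting.}
Choose a regular value $c'\in(c,c+1)$ of $\rho\circ\psi$ on $\mathring R\cap\psi^{-1}(\Omega)$. Let $K'$ be the component of the compact set $R\cap\psi^{-1}(Q_{c'})$ that contains $S$. It misses the loops $\gamma_i'$, which separate $S$ from $bR$. Hence $K'$ is a smoothly bounded compact domain with $S\Subset K'\Subset R$, and $\rho\circ\psi=c'$ on $bK'$.

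We claim that $K'$ is a shrinking of $R$. Each $A_i$ has points inside and outside $K'$, so it contains at least one component of $bK'$. Suppose it contains a contractible component, or two noncontractible ones. These bound a compact disc or annulus $W\subset A_i$. The maximum principle gives $\psi(W)\subset Q_{c'}$, so $W\subset K'$. Since $bW\subset bK'$ and $K'$ is connected, $W=K'$. This is absurd, because $S\subset K'$. Thus $A_i$ contains exactly one component of $bK'$, and it is noncontractible. The claim follows.

The embedding $\psi\colon K'\to\Omega$ satisfies (i)--(iv). To obtain (v), take $u\in\mathcal O(M)$ with zero set $E\cap R$, and put
\[
 f'=\psi+u\,v,\qquad v\in\C^2 .
\]
For small $v$, this is still an embedding of $K'$ into $\Omega$ satisfying (i)--(iv). Suppose that $f'(p)=f(x)$ with $p\in K'$ and $x\in E\setminus R$. Then $p\notin E$, by (ii) and the injectivity of $f$, so $v=(f(x)-\psi(p))/u(p)$. These vectors lie in countably many holomorphic images of $K'\setminus E$, which form a null set in $\C^2$. Any small $v$ outside this set gives (v). This proves Lemma \ref{lem:step}, granted Lemma \ref{lem:push}.

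\subsection{Completion of the proof}\label{ss:completion}
We first remove a single half-space. Let $H=\{z\in\C^2\colon\Re z_1\le0\}$.

\begin{lemma}\label{lem:shear}
Let $C\subset\C^2$ be compact and polynomially convex, and let $F\subset H$ be finite. Let $\phi=(\phi_1,\phi_2)\colon A\to\C^2$ be a holomorphic map of a possibly disconnected Riemann surface, and let $\gamma$ be a finite family of loops in $A$ with $\phi(\gamma)\cap C\cap H=\varnothing$. Then there are automorphisms $\sigma_N$ of $\C^2$, fixing $F$ pointwise, such that
\begin{itemize}
\item[\rm (I)] $\sigma_N^{\pm1}\to\id$ uniformly on compact subsets of $H$ as $N\to\infty$;
\item[\rm (II)] for all large $N$, some family $\gamma'$ homotopic to $\gamma$ in $A$ satisfies $\sigma_N(\phi(\gamma'))\cap C=\varnothing$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\gamma$ is smoothly parametrized. By Sard's theorem, choose a regular value $r>0$ of $\Re\phi_1\circ\gamma$, so small that $\phi(\gamma)$ misses $C\cap\{\Re z_1\le r\}$. Put $P(\zeta)=\prod_{x\in F}(\zeta-x_1)$ and
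\[
 \sigma_N(z_1,z_2)=\big(z_1,\;z_2+P(z_1)\,e^{N(z_1-r)}\big).
\]
These shears fix $F$ and satisfy (I). To prove (II), let $w=\phi_1-r$ and consider the open set
\[
 G=\big\{(p,t)\in A\times\C\colon \big(\phi_1(p),\,\phi_2(p)+tP(\phi_1(p))\big)\notin C\big\}.
\]
We must find loops along which $(p,e^{Nw(p)})\in G$.

On the part of $\gamma$ where $\Re w\le0$ we have $(p,0)\in G$. On the part where $\Re w\ge0$, the function $P\circ\phi_1$ has no zeros. By compactness there is $T>0$ such that, for $p\in\gamma$,
\begin{equation}\label{eq:T}
 (p,t)\in G\quad\text{if}\quad
 \begin{cases}
 \Re w(p)\le0\ \text{ and }\ |t|\le e^{-T},\quad\text{or}\\
 \Re w(p)\ge0\ \text{ and }\ |t|\ge e^{T}.
 \end{cases}
\end{equation}
So $(p,e^{Nw(p)})\in G$ at all points of $\gamma$ with $|\Re w(p)|\ge T/N$. The function $\Re w\circ\gamma$ has finitely many zeros, all simple. For large $N$, the rest of $\gamma$ therefore consists of one short subarc around each zero, and these subarcs shrink to points as $N\to\infty$. We replace each of them by a detour.

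Fix one zero and let $a\in A$ be the corresponding point. Then $dw(a)\ne0$. The endpoints $p_N^\pm$ of the subarc satisfy $\Re w(p_N^\pm)=\pm T/N$ and tend to $a$. The slice $G_a=\{t\colon(a,t)\in G\}$ is the complement of $C$ in an affine complex line. So it is open and connected, and so is $G_a\setminus\{0\}$. By \eqref{eq:T} it contains both circles $|t|=e^{\pm T}$. Join them by a path $\lambda$ in $G_a\setminus\{0\}$, and let $J$ be the union of $\lambda$ and the two circles. As $J$ is compact, $a$ has a disc neighborhood $U$, independent of $N$, on which $w$ is injective and such that
\[
 U\times J\subset G .
\]

The set $\exp^{-1}(J)$ is a ladder. Its sides are the lines $\Re\zeta=\pm T$, and its rungs are the lifts of $\lambda$, which are translates of one another by $2\pi i\Z$. Given points $\zeta^\pm$ with $\Re\zeta^\pm=\pm T$, go from $\zeta^-$ along the left side to the nearest rung, cross it, and follow the right side to $\zeta^+$. This path stays within distance $\kappa+|\zeta^+-\zeta^-|$ of $\zeta^-$, where $\kappa$ depends only on $\lambda$.

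Take $\zeta^\pm=Nw(p_N^\pm)$ and divide the path by $N$. We get a path from $w(p_N^-)$ to $w(p_N^+)$ that stays within distance $\kappa/N+|w(p_N^+)-w(p_N^-)|$ of $w(p_N^-)$. These paths converge uniformly to $w(a)$, so they lie in $w(U)$ for large $N$. Pulling back by $w|_U$ gives a path in $U$ from $p_N^-$ to $p_N^+$ along which
\[
 (p,e^{Nw(p)})\in U\times J\subset G .
\]
This is the detour. For large $N$ the original subarc also lies in the disc $U$, so the replacement does not change the homotopy class.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:push}]
Let $a\in\phi(\gamma)$. By Theorem \ref{th:FR}, some automorphism nearly fixes $X$ and sends $a$ to a point with very large $\Re z_1$. Composing it with a translation, we get an automorphism $\Phi$ with $\Phi(X)\subset\mathring H$ and $\Phi(a)\notin H$. Since $\phi(\gamma)$ is compact, there are finitely many automorphisms $\Phi_1,\ldots,\Phi_n$ such that the sets $H_k=\Phi_k^{-1}(H)$ satisfy
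\[
 X\subset\mathring H_1\cap\cdots\cap\mathring H_n,\qquad
 \phi(\gamma)\cap H_1\cap\cdots\cap H_n=\varnothing .
\]
Decrease $\delta$ so that the $\delta$-neighborhood of $X$ lies in every $H_k$. Put
\[
 C_k=B\cap H_{k+1}\cap\cdots\cap H_n\quad(0\le k<n),\qquad C_n=B,
\]
so that $C_{k-1}=C_k\cap H_k$. Each $C_k$ is cut out of the ball by inequalities $|e^{\ell}|\le1$ with $\ell$ entire. Hence it is polynomially convex, and so is its image under any automorphism.

We construct automorphisms $\Theta_k$ and families $\gamma^k$ homotopic to $\gamma$, for $k=0,\ldots,n$, such that
\begin{equation}\label{eq:ind}
 \Theta_k|_F=\id,\qquad|\Theta_k^{\pm1}-\id|<\delta\text{ on }X,\qquad
 \Theta_k(\phi(\gamma^k))\cap C_k=\varnothing .
\end{equation}
Start with $\Theta_0=\id$ and $\gamma^0=\gamma$. Suppose that \eqref{eq:ind} holds for $k-1$. Since $C_{k-1}=C_k\cap H_k$, Lemma \ref{lem:shear} applies to the map $\Phi_k\circ\Theta_{k-1}\circ\phi$, the loops $\gamma^{k-1}$, and the sets $\Phi_k(C_k)$ and $\Phi_k(F)$. For large $N$, let $\gamma^k$ be the family given by (II), and put
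\[
 \Theta_k=\Phi_k^{-1}\circ\sigma_N\circ\Phi_k\circ\Theta_{k-1}.
\]
The first and third conditions in \eqref{eq:ind} hold by construction. The compact sets $X$ and $\Theta_{k-1}(X)$ lie in $H_k$, so (I) shows that $\Theta_k^{\pm1}\to\Theta_{k-1}^{\pm1}$ uniformly on $X$ as $N\to\infty$. The second condition therefore holds for large $N$. Finally, take $\Theta=\Theta_n$ and $\gamma'=\gamma^n$.
\end{proof}

This establishes Lemma \ref{lem:step}, and with it Theorems \ref{th:main} and \ref{th:intro}.

\end{document}
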